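# Optimal sparse polynomial models of time series without structure selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial model in $m$ delay coordinates is usually made sparse by searching a large dictionary for the right terms. The search is shown to be unnecessary, up to a constant factor in the number of terms. The series is assumed to come from a real-analytic system with $d$ state variables, and the delays are assumed to give an embedding. Then $N$ random monomials, drawn before any data are seen, span a model with uniform error $\exp(-cN^{1/d})$. One fixed list of monomials serves all such systems, with error $\exp[-c(N/\log N)^{1/d}]$. The coefficients can be learnt along any orbit with only $O(\log^d(1/\varepsilon))$ forecast errors above $\varepsilon$. For typical observables on attractors of dimension above $d-1$, no selection of terms improves the exponent $1/d$. A separate bound, uniform in the delay, is proved for the Mackey-Glass system.

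---

Forecasting from one measured variable rests on the embedding theorem [1], by which enough past values determine the state. A global model then has the form

$$x(t+1)=P(z(t)),\qquad z(t)=\big(x(t-\tau_1),\dots,x(t-\tau_m)\big), \tag{1}$$

where the delays $0\le\tau_1<\dots<\tau_m=L$ need not be equally spaced. If $P$ is a polynomial of degree $n$, the number of candidate terms grows like $n^m$. Choosing among them is called structure selection, and is regarded as a central difficulty of the subject [2]. Nichkawde [3] proposed to choose a small set of nonuniform delays, keep a few representative samples, and select terms by $\ell_1$-regularized regression (LASSO) [4]. The evidence was numerical. No bound was given on the number of terms, the number of samples or the error.

Recovery theorems for sparse dynamics [5–7] assume that the system is exactly or nearly sparse in a known basis, together with a sampling or nondegeneracy condition. The map in Eq. (1) has no reason to be sparse, even when the equations of motion are. For a general analytic system, classical approximation theory [8] gives the error $\exp(-cN^{1/m})$ with a full dictionary of $N$ monomials, as used in next generation reservoir computing [9]. The embedding theorem asks for $m\ge 2d+1$, so this rate is poor. Recent error analyses concern the dependence on the sampling step [10] and kernel interpolation [11].

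The closest results concern low-rank approximation of smooth kernels. Rank $O(\log^{5d/2}(1/\varepsilon))$ suffices for the Gaussian kernel on a $d$-dimensional manifold [12], and Altschuler and Parrilo [13] reach $O(\log^d(1/\varepsilon))$ on an algebraic variety. The features used there depend on the data or on the variety. Features fixed in advance, at random [14,15] or by design [16], work well in experiments, but I know of no comparable guarantee for them as polynomial models.

This paper attains the exponent $d$ with monomials that depend on neither the data nor the system, and shows that it is optimal.

Fix $m$ and $a\in(0,1)$. Let $\mathcal M$ be a $d$-dimensional real-analytic submanifold of a Euclidean space. Let $F:\mathcal M\to\mathcal M$ and $h:\mathcal M\to\mathbb R$ be real-analytic, and let $K\subset\mathcal M$ be compact with $F(K)\subset K$. The series is $x(t)=h(F^tu_0)$ with $u_0\in K$. If $u$ is the state at time $t-L$, then $z(t)=Z(u)$ and $x(t+1)=Y(u)$, where

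$$Z=\big(h\circ F^{L-\tau_j}\big)_{j=1}^m,\qquad Y=h\circ F^{L+1}.$$

These data are called a *system* if two conditions hold:

1. $Z$ is one-to-one on $K$, and its derivative has rank $d$ at each point of $K$. This is the usual embedding condition.
2. $h(K)\subset[a,1]$. This is arranged by an affine rescaling of the series.

The error of a model is $\mathcal E(P)=\max_{u\in K}|Y(u)-P(Z(u))|$.

Write $\mathcal A_n=\{0,\dots,n\}^m$. A *structure* is a set $S$ of exponents. The span of the monomials $z^\alpha$, $\alpha\in S$, is $\mathcal P_S$, and $\mathcal P_n=\mathcal P_{\mathcal A_n}$. The sum of the absolute values of the coefficients of $P$ is $\|P\|$. Throughout, $\ell=\log(1/\varepsilon)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the system, but never on $n$, $N$ or $\varepsilon$.

**Theorem 1.** *Let $S$ consist of $N$ independent uniform draws from $\mathcal A_n$. There is $c_0=c_0(m,a)>0$, and each system has constants $c,C$, for which the following holds.*

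*(a) If $n\ge C$ and $N\ge Cn^d$, then with probability at least $1-e^{-c_0N}$ there is $Q\in\mathcal P_S$ with*

$$\mathcal E(Q)\le e^{-cn},\qquad \|Q\|\le e^{2n}. \tag{2}$$

*(b) There is an event of probability at least $1-e^{-c_0N}$, depending only on $m,a,n,N$, on which such a $Q$ exists for every system whose constants satisfy $n\ge C$ and $N\ge Cn^d\log n$.*

Taking $N=\lceil Cn^d\rceil$ in (a) gives the error $\exp(-cN^{1/d})$. All but an exponentially small fraction of the structures of this size achieve it.

**Corollary 1.** *There is one infinite list of monomials, depending only on $m$ and $a$, with the following property. For every system, of any dimension $d$, and all large $N$, the first $N$ monomials span a model with error at most $\exp[-c(N/\log N)^{1/d}]$.*

Section I shows that random monomials can imitate all polynomials of somewhat lower degree on a finite set of points. Section II reduces the attractor to such a set. Section III proves Theorem 1, gives the learning procedure and proves the converse. Section IV treats the Mackey-Glass system, and Section V concludes.

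## I. Probabilistic interpretation

The starting point is that monomials are highly redundant away from zero. A fixed fraction of them can be deleted, in any pattern, at an exponentially small cost. This is a quantitative statement in the tradition of Müntz theorems in several variables [17] and of incomplete polynomials [18].

**Lemma 1.** *There is an integer $C_1=C_1(m,a)\ge3$ with the following property. Let $r\ge1$ be an integer, and let $G$ be any set of at most $r^m$ exponents. For each $P\in\mathcal P_r$ there is a polynomial $Q$ with exponents in $\mathcal A_{C_1r}\setminus G$ such that*

$$\|Q\|\le e^{C_1r}\|P\|,\qquad |P-Q|\le e^{-r}\|P\|\ \text{ on }[a,1]^m .$$

*Proof.* By linearity it suffices to treat a monomial.

First let $m=1$ and $P=x^j$. If $j\notin G$, take $Q=P$. Otherwise put

$$q(\xi)=\prod_{\nu\in G\setminus\{j\}}\frac{\xi-\nu}{j-\nu},\qquad E(x)=\sum_{i=0}^k(-1)^i\binom ki q(j+i)\,x^{j+i},$$

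with $k$ to be chosen. The coefficient of $x^j$ in $E$ is 1, and the coefficients at the other elements of $G$ vanish. Hence $Q=x^j-E$ has no exponent in $G$.

Each value of $|j-\nu|$ occurs at most twice. For every integer $T\ge0$ it follows that

$$\prod_{\nu\in G\setminus\{j\}}\Big(1+\frac{T}{|j-\nu|}\Big)\le\prod_{i=1}^r\Big(1+\frac Ti\Big)^2=\binom{T+r}{r}^2\le4^{T+r}. \tag{3}$$

With $T=k$ this gives $\|Q\|\le2^k4^{k+r}$.

To bound $E$, substitute $x=e^s$:

$$E(e^s)=e^{js}\prod_{\nu\in G\setminus\{j\}}\Big(1+\frac{\partial_s}{j-\nu}\Big)(1-e^s)^k .$$

Choose $\rho=\rho(a)>0$ so that $|1-e^s|\le\theta:=1-a/2$ for complex $s$ within distance $\rho$ of $[\log a,0]$. Let $T=\lceil r/\rho\rceil$. By Cauchy's estimate, the derivative of $(1-e^s)^k$ of order $i\le r$ is at most $i!\rho^{-i}\theta^k\le T^i\theta^k$ in modulus on this interval. Expanding the product and using Eq. (3) gives $|E|\le4^{T+r}\theta^k$ on $[a,1]$. This is at most $e^{-r}$ when $k$ is a large enough multiple of $r$, which settles $m=1$. Call the resulting constant $C'$.

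Now let $m>1$, and write the monomial as $z_1^jw^\alpha$ with $w=(z_2,\dots,z_m)$. Let $G_i=\{\alpha':(i,\alpha')\in G\}$. Call $i$ *heavy* if $|G_i|>r^{m-1}$. At most $r$ indices are heavy.

The case $m=1$, with parameter $r+1$, approximates $z_1^j$ to within $e^{-r-1}$ by a polynomial $g=\sum_i g_iz_1^i$ with no heavy exponent and $\|g\|\le e^{C'(r+1)}$. For each $i$ that is not heavy, apply the case $m-1$ with parameter $r'=(C'+1)(r+1)$. It approximates $w^\alpha$ to within $e^{-r'}$ by a polynomial $Q_i(w)$ with no exponent in $G_i$.

Then $Q=\sum_i g_iz_1^iQ_i(w)$ has no exponent in $G$. Its error is at most $e^{-r-1}+\|g\|e^{-r'}\le e^{-r}$. Its degree and $\log\|Q\|$ are $O(r)$. ∎

For $n\ge C_1$ put $r=\lfloor n/C_1\rfloor$ and $p=(4C_1)^{-m}$, so that $r^m\ge p|\mathcal A_n|$. A structure $S\subset\mathcal A_n$ is said to *serve* the points $z^{(1)},\dots,z^{(R)}\in[a,1]^m$ if for each $P\in\mathcal P_r$ there is $Q\in\mathcal P_S$ with

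$$\|Q\|\le e^n\|P\|,\qquad \max_j|P(z^{(j)})-Q(z^{(j)})|\le e^{-r}\|P\|. \tag{4}$$

**Proposition 1.** *There is $C_0=C_0(m,a)$ such that the random structure of Theorem 1 has the following properties for $n\ge C_1$ and $R\ge1$.*

*(a) If $N\ge C_0R$, it serves any given $R$ points with probability at least $1-e^{-pN/4}$.*

*(b) If $N\ge C_0R\log n$, it serves all $R$-tuples of points at once with probability at least $1-e^{-pN/4}$.*

The proof uses a random hitting set, an idea familiar from polynomial identity testing [19]. Two standard results are needed.

- Suppose that a family of subsets of a finite probability space has at most $\Pi$ distinct traces on any $2N$ points, and that $N\ge8/p$. Then $N$ independent draws meet every member of measure greater than $p$, except with probability at most $2\Pi\,2^{-pN/2}$ [20].
- A collection of $s$ real polynomials of degree at most $\Delta\ge1$ in $v\le s$ variables has at most $(8e\Delta s/v)^v$ sign vectors, zero signs included [21].

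*Proof.* For $b\in\mathbb R^R$ and $t\ge0$ define

$$\mu_b(\alpha)=\sum_{j=1}^Rb_j\,(z^{(j)})^\alpha,\qquad G_{b,t}=\{\alpha\in\mathcal A_n:|\mu_b(\alpha)|>t\}.$$

The trace of $G_{b,t}$ on $2N$ exponents is determined by the signs of the $4N$ polynomials $\pm\mu_b(\alpha)-t$. In case (a) the variables are $(b,t)$, so $v=R+1$ and $\Delta=1$. In case (b) the points are variables too, so $v=(m+1)R+1$ and $\Delta=mn+1$. Hence $S$ meets every $G_{b,t}$ with more than $r^m$ elements, except with probability

$$2\,(32e\Delta N/v)^v\,2^{-pN/2}.$$

This is at most $e^{-pN/4}$ once $N/(v\log2\Delta)$ exceeds a constant depending on $p$. The hypotheses ensure this for large $C_0$.

Suppose that $S$ has this hitting property. Fix $b$ and let $t=\max_{\alpha\in S}|\mu_b(\alpha)|$. The set $G_{b,t}$ misses $S$, so it has at most $r^m$ elements. Apply Lemma 1 to $P\in\mathcal P_r$ with $G=G_{b,t}$. Every exponent of the approximating polynomial satisfies $|\mu_b(\alpha)|\le t$. Therefore

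$$\Big|\sum_jb_jP(z^{(j)})\Big|\le\|P\|\Big(e^{-r}\sum_j|b_j|+e^n\max_{\alpha\in S}|\mu_b(\alpha)|\Big). \tag{5}$$

As a function of $b$, the right side is the support function of the compact convex set

$$e^{-r}\|P\|\,[-1,1]^R+\big\{(Q(z^{(j)}))_j:\ Q\in\mathcal P_S,\ \|Q\|\le e^n\|P\|\big\}.$$

Since Eq. (5) holds for every $b$, the vector $(P(z^{(j)}))_j$ belongs to this set. That is Eq. (4). ∎

## II. Constraint satisfaction interpretation

A model must satisfy one constraint for each point of the attractor. Two facts reduce these to $O(n^d)$ constraints. Both are of a classical type [8,22], and proofs are included to keep track of the coefficients.

**Lemma 2.** *Let $X\subset[0,1]^m$ be compact and let $0<\rho\le1$. Let $f$ be holomorphic and bounded by 1 on the complex $\rho$-neighborhood of $X$ in the maximum norm, and real at real points. For each integer $k\ge1$ there is $P\in\mathcal P_{Ck}$ with $\|P\|\le e^{Ck}$ and $|f-P|\le e^{-k}$ on $X$. Here $C$ depends only on $m$ and $\rho$.*

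The proof is in Appendix A.

**Lemma 3.** *For each system and each integer $k\ge1$ there is a space $V_k$ of bounded functions on $K$, of dimension $R\le Ck^d$, with these properties.*

*(i) For each $P\in\mathcal P_k$, the function $P\circ Z$ is uniformly within $e^{-k}\|P\|$ of an element of $V_k$.*

*(ii) There are nodes $v_1,\dots,v_R\in K$ and a basis $\lambda_1,\dots,\lambda_R$ of $V_k$ with $\lambda_i(v_j)=\delta_{ij}$ and $|\lambda_i|\le2$.*

*Consequently, for each $P\in\mathcal P_k$,*

$$\max_K|P\circ Z|\le2R\max_j|P(Z(v_j))|+3Re^{-k}\|P\|. \tag{6}$$

*Proof.* Near each point of $K$ choose an analytic parametrization $\chi$ of $\mathcal M$. Scale it so that the components of $Z\circ\chi$ are holomorphic and bounded by 2 on the unit polydisc of $\mathbb C^d$. Finitely many of the sets $\chi((-\frac12,\frac12)^d)$ cover $K$. Partition $K$ into pieces, each inside one of them.

Let $V_k$ consist of the functions that are, on each piece, polynomials of degree at most $q$ in each chart coordinate. On the polydisc, $|P\circ Z\circ\chi|\le2^{mk}\|P\|$. By Cauchy's estimate, the Taylor polynomial has error at most $d\,2^{d-1-q}2^{mk}\|P\|$ on the piece. Taking $q$ to be a large multiple of $k$ proves (i) and the bound on $R$.

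For (ii), take any basis $f_i$ of $V_k$, and choose nodes at which $|\det f_i(v_j)|$ is at least half its supremum. Cramer's rule gives $|\lambda_i|\le2$. Equation (6) follows by expanding the approximant from (i) in the basis $\lambda_i$. ∎

## III. Solution

### A. Structure without search

*Proof of Theorem 1.* By the embedding condition, $Z$ maps a neighborhood of $K$ diffeomorphically onto an analytic submanifold of $\mathbb R^m$. Compose $Y\circ Z^{-1}$ with the nearest-point projection onto this submanifold. The result is a function $\Phi$, analytic near $Z(K)$, with $Y=\Phi\circ Z$ on $K$. It extends to a bounded holomorphic function on a complex neighborhood of $Z(K)$.

Let $r=\lfloor n/C_1\rfloor$, with $n$ large. Apply Lemma 2 to a multiple of $\Phi$, with $k$ a small fixed fraction of $r$. This gives $P\in\mathcal P_r$ with

$$\|P\|\le e^{r/2},\qquad\mathcal E(P)\le e^{-cr}.$$

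Take the $R\le Cn^d$ nodes of Lemma 3 for $k=3n$. They do not depend on $S$. Suppose that $S$ serves the points $Z(v_j)$, and let $Q$ be given by Eq. (4). Then $\|Q\|\le e^{3n/2}$, and Eq. (6) applied to $P-Q$ gives

$$\mathcal E(Q)\le e^{-cr}+2Re^{-r/2}+6Re^{-3n/2}.$$

This implies Eq. (2) for large $n$, after decreasing $c$. Part (a) now follows from Proposition 1(a), with $c_0=p/4$.

For (b), use the event of Proposition 1(b) with $\lfloor N/(C_0\log n)\rfloor$ points. It makes no reference to a system, and it also covers any smaller number of points. If that number is zero or $n<C_1$, take the sure event, since no system then meets the hypotheses. ∎

*Proof of Corollary 1.* For $j\ge1$, $1\le d\le m$ and $1\le i\le j$, set

$$n=\lfloor2^{-i}(2^j/j)^{1/d}\rfloor,\qquad N'=\lfloor2^j/i^2\rfloor .$$

Whenever $N'\ge1$, fix a structure of $N'$ draws from $\mathcal A_n$ that lies in the event of Theorem 1(b). List these structures in order of increasing $j$. Those up to index $j$ contain at most $4m2^j$ monomials.

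Given a system, fix $i$ with $C2^{-i}\le1/(2i^2)$. For large $j$, one has $n\ge C$ and $Cn^d\log n\le C2^{j-i}\le N'$, so Eq. (2) applies. Take the largest $j$ with $4m2^j\le N$. ∎

### B. Polynomial model from few samples

In Ref. [3] the samples are chosen by clustering. Here a sample is kept only if the current model fails on it.

Start with $P=0$. For each new sample $(z,y)=(Z(u),Y(u))$, forecast $P(z)$. If $|y-P(z)|>\varepsilon$, record a *mistake*, store the sample and refit. With $M$ stored samples, let $\mathcal L(P)=\sum_{j\le M}(y_j-P(z^{(j)}))^2$. The refit may be either of the following, over $P=\sum_{\alpha\in S}w_\alpha z^\alpha$.

- **Ridge:** minimize $\mathcal L(P)+\varepsilon^4e^{-4n}\sum_\alpha w_\alpha^2$.
- **LASSO:** minimize $\mathcal L(P)$ subject to $\|P\|\le e^{2n}$, taking a minimizer with at most $M$ terms.

Such a LASSO minimizer exists. It is a basic solution of the linear program that minimizes $\|P\|$ with the $M$ fitted values held fixed.

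**Theorem 2.** *Let $n=\lceil A\ell\rceil$, where $A\ge\max(1,2/c)$ is a constant and $c$ is as in Eq. (2). Let $S\subset\mathcal A_n$ span a model $Q$ that satisfies Eq. (2). For small $\varepsilon$, the procedure makes at most $C\ell^d$ mistakes on any finite or infinite sequence of states in $K$. The constant $C$ depends only on the system and on $A$.*

The proof is a determinant argument of the kind used for the eluder dimension [23].

*Proof.* Put $\eta=\varepsilon^2$, so that $\mathcal E(Q)\le\eta$. Comparison with $Q$ shows that either fit to $i-1$ samples satisfies

$$\mathcal L(P)\le i\eta^2,\qquad\|P\|\le\sqrt i\,e^{3n}.$$

For the ridge fit this uses $|S|\le(n+1)^m\le e^{2n}$.

Consider the first $M$ mistakes, for any $M\le1/\varepsilon$. Let the $i$th occur at the state $u_i$, with the model $P_i$ in force. Then $\|P_i-Q\|\le e^{4n}$. Lemma 3 with $k=6n$ gives $f_i\in V_k$ within $e^{-2n}\le\eta$ of $(P_i-Q)\circ Z$. It follows that

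$$|f_i(u_i)|\ge\varepsilon-2\eta\ge\varepsilon/2,\qquad\sum_{j<i}f_i(u_j)^2\le10M\eta^2 .$$

Write $f_i(u)=b_i\cdot\lambda(u)$, where $\lambda=(\lambda_1,\dots,\lambda_R)$. The entries of $b_i$ are values of $f_i$, so they are at most $2e^{4n}$ in modulus. Also $|\lambda(u)|^2\le4R$. Define

$$\Gamma_i=\omega I+\sum_{j<i}\lambda(u_j)\lambda(u_j)^T,\qquad\omega=\frac{\eta^2}{4Re^{8n}}.$$

Then $b_i^T\Gamma_ib_i\le11M\eta^2\le11\varepsilon^3$. By the Cauchy-Schwarz inequality,

$$\frac{\det\Gamma_{i+1}}{\det\Gamma_i}=1+\lambda(u_i)^T\Gamma_i^{-1}\lambda(u_i)\ge\frac{f_i(u_i)^2}{b_i^T\Gamma_ib_i}\ge\frac1{44\varepsilon}\ge e^{\ell/2}.$$

On the other hand, bounding the determinant by the trace gives

$$\frac{\det\Gamma_{M+1}}{\det\Gamma_1}\le(1+4M/\omega)^R\le e^{CnR}.$$

Thus $M\le2CnR/\ell=O(\ell^d)$. For small $\varepsilon$ this is below $\lfloor1/\varepsilon\rfloor$, so it bounds the total number of mistakes. ∎

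No ergodicity, mixing or incoherence assumption has been used. The theorem has three consequences.

1. With a random structure of $N=O(\ell^d)$ terms, the ridge fit is a recursive least squares update. All refits together cost $O(\ell^{3d})$ arithmetic operations, and each forecast costs $O(\ell^d)$. The full dictionary is never formed.
2. The choice $S=\mathcal A_n$ with the LASSO fit is the regression of Ref. [3], with clustering replaced by the mistake rule. It uses $O(\ell^d)$ samples and returns $O(\ell^d)$ terms.
3. Along an infinite orbit the model eventually stops changing. By continuity, it then has error at most $\varepsilon$ on the whole limit set of the orbit. On a finite record, repeated passes give error at most $\varepsilon$ at every sample.

### C. Optimality

A lower bound cannot hold for every observable, since some series obey a polynomial law exactly. It does hold for typical ones. Place $\mathcal M$ inside $[0,1]^D$ by an analytic change of coordinates. Let $h_0$ be any analytic observable, let $\kappa>0$, and set

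$$h=h_0+\psi,\qquad\psi(u)=\kappa\sum_\alpha2^{-|\alpha|}g_\alpha u^\alpha, \tag{7}$$

where the $g_\alpha$ are independent standard normal variables. The series is almost surely analytic near $[0,1]^D$.

**Theorem 3.** *Let $F$ be a diffeomorphism onto its image. Suppose that the points of $K$ that are not periodic with period at most $L+1$ form a set of Hausdorff dimension greater than $d-1$. Then there is $c>0$ such that the following holds for the observable (7).*

*(a) Almost surely, for all small $\varepsilon$, every polynomial in $x(t),x(t-1),\dots,x(t-L)$ with degree at most $1/\varepsilon$ and error at most $\varepsilon$ on $K$ has at least $c\ell^d$ terms.*

*(b) For small $\varepsilon$ there is a sequence of at least $c\ell^d$ states in $K$ on which any forecasting procedure based on these delays makes a mistake at every step, with probability at least $1-\sqrt\varepsilon$.*

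Part (a) allows any delays in the window, coefficients of any size, and terms chosen with full knowledge of the system. The states in (b) need not be consecutive on one orbit.

*Proof.* Each point of the nonperiodic set has a compact neighborhood $K'$ in $K$ that lies in one chart $\phi$ and has $K',FK',\dots,F^{L+1}K'$ disjoint. Countably many such neighborhoods cover the set, so one of them has dimension greater than $d-1$. Fix it. By Appendix B, every polynomial $q$ of degree at most $k$ in $d$ variables satisfies

$$|q|\le e^{Ck}\max_{\phi(K')}|q| \tag{8}$$

on any fixed bounded subset of $\mathbb C^d$.

Let $M=\binom{k+d}{d}$. Choose $u_1,\dots,u_M\in K'$ to maximize the modulus of the Vandermonde determinant of degree $k$ in the chart. The Lagrange polynomials $q_i$ are then bounded by 1 on $\phi(K')$.

The first step is to show that the $(L+2)M$ values $\psi(F^ju_i)$, $0\le j\le L+1$, have covariance matrix at least $\sigma^2I$, where $\sigma=e^{-C_2k}$ and $C_2$ is a constant.

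The maps $\phi\circ F^{-j}$ extend to bounded holomorphic maps on disjoint complex neighborhoods of the sets $F^jK'$ in $\mathbb C^D$. These neighborhoods do not depend on $k$. Given a real unit vector $(b_{ji})$, define

$$f=\sum_ib_{ji}\,q_i\circ\phi\circ F^{-j}\quad\text{near }F^jK'.$$

Then $f(F^ju_i)=b_{ji}$, and $|f|\le e^{Ck}$ by Eq. (8). Lemma 2 in $D$ variables gives a polynomial $P$ of degree $O(k)$, with $\|P\|\le e^{Ck}$, such that $\sum_{j,i}b_{ji}P(F^ju_i)\ge\frac12$. Hence some exponent with $|\alpha|\le Ck$ satisfies

$$\Big|\sum_{j,i}b_{ji}(F^ju_i)^\alpha\Big|\ge\tfrac12e^{-Ck}.$$

This one term of Eq. (7) already gives $\sum b_{ji}\psi(F^ju_i)$ a variance of at least $e^{-2C_2k}$, as required.

Take $k=\lfloor\ell/(3C_2)\rfloor$. Then $\sigma\ge\varepsilon^{1/3}$ and $M$ is of order $\ell^d$. Condition on the values $h(F^ju_i)$ with $j\le L$. This fixes the delay vectors of the states $u_i$. The vector $y=(Y(u_i))_i$ remains Gaussian. Its conditional covariance is a Schur complement, so it is still at least $\sigma^2I$.

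A structure with $N=\lfloor M/(16(L+1))\rfloor$ terms confines the fitted values to a subspace of $\mathbb R^M$ of dimension at most $N$. Project $y$ onto a subspace of dimension $s=\lceil M/2\rceil$ orthogonal to it. If the structure attains error $\varepsilon$, the projection has length at most $\varepsilon\sqrt M$. Multiplying the maximal Gaussian density by the volume of this ball bounds the probability by

$$(2\pi\sigma^2)^{-s/2}\,(2\pi e/s)^{s/2}(\varepsilon\sqrt M)^s\le(3\varepsilon/\sigma)^s\le\varepsilon^{M/4}.$$

There are at most $\varepsilon^{-2(L+1)N}\le\varepsilon^{-M/8}$ structures of this size with degree at most $e/\varepsilon$. So the probability that any of them succeeds is at most $\varepsilon^{M/8}$. The Borel-Cantelli lemma along integer values of $\ell$ proves (a). The extra factor $e$ in the degree covers intermediate values of $\varepsilon$.

For (b), present $u_1,\dots,u_M$ in turn. Given all the other values, $Y(u_i)$ is Gaussian with variance at least $\sigma^2$. A forecast therefore falls within $\varepsilon$ of it with probability at most $\varepsilon/\sigma\le\varepsilon^{2/3}$. Finally, $M\varepsilon^{2/3}\le\sqrt\varepsilon$ for small $\varepsilon$. ∎

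The embedding condition is stable under $C^1$-small perturbations. If $h_0$ satisfies it and takes values in $(a,1)$, then $h$ defines a system with probability tending to 1 as $\kappa\to0$. Theorems 1 and 3 then apply together. The least number of terms has exact order $\log^d(1/\varepsilon)$, and a random structure attains that order.

## IV. High-dimensional Mackey-Glass system

The test case of Ref. [3] is

$$\dot x(t)=-\gamma x(t)+g(x(t-\tau)),\qquad g(v)=\frac{\beta v}{1+v^{10}},\qquad\beta,\gamma>0 .$$

Its state space is infinite-dimensional, so Theorem 1 does not apply directly. Its attractor dimension is also observed to grow in proportion to $\tau$ [24]. Bünner et al. [25] showed that delayed feedback systems nevertheless admit approximate reconstructions whose dimension does not depend on $\tau$. The next result gives an explicit structure for every accuracy, at a fixed sampling step $\delta$.

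Put $X=\beta/\gamma$. Since $0\le g\le\gamma X$ on $[0,X]$, a solution with history in $[0,X]$ stays there.

**Theorem 4.** *For small $\varepsilon$ let $J=\lceil2\ell/\log\ell\rceil$. There is a polynomial $P$, independent of $\tau$, such that*

$$\big|x(t+\delta)-P\big(x(t),x(t-\tau),\dots,x(t-J\tau)\big)\big|\le\varepsilon$$

*for all $\tau>0$, all solutions with history in $[0,X]$ and all $t\ge J\tau$. It has total degree at most $C\ell$, and at most*

$$\exp\big(C\ell\log\log\ell/\log\ell\big)=\varepsilon^{-o(1)}$$

*terms. The constants depend only on $\beta,\gamma,\delta$.*

When $\tau$ is a multiple of $\delta$, as in both examples of Ref. [3], all the inputs are samples of the series.

*Proof.* Choose $\rho_0>0$ and $\Lambda$ so that $g$ is holomorphic, with $|g'|\le\Lambda$, within distance $\rho_0$ of $[0,X]$. For $z=(z_0,\dots,z_J)$ and $0\le s\le\delta$, define $w_J(s)=z_J$ and

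$$w_j(s)=e^{-\gamma s}z_j+\int_0^se^{-\gamma(s-s')}g(w_{j+1}(s'))\,ds',\qquad j<J .$$

Put $\Phi_J(z)=w_0(\delta)$. If $z\in[0,X]^{J+1}$, every $w_j$ stays in $[0,X]$.

For $z_j=x(t-j\tau)$, the functions $x(t-j\tau+s)$ obey the same recursion for $j<J$. The two chains differ by at most $X$ at level $J$. Integrating $J$ times gives

$$|x(t+\delta)-\Phi_J(z)|\le X(\Lambda\delta)^J/J!\le\varepsilon/2 .$$

Now let each $z_j$ be complex and within $\rho=\rho_0e^{-\Lambda\delta}$ of a point $z_j^0\in[0,X]$. Let $w_j^0$ be the chain started from $z^0$. Downward induction on $j$ gives $|w_j(s)-w_j^0(s)|\le\rho e^{\Lambda s}\le\rho_0$. So $\Phi_J$ is holomorphic and bounded by $X+\rho_0$ on a product of Bernstein ellipses whose parameter $\varrho>1$ does not depend on $J$.

Its Chebyshev coefficient of index $\alpha$ is therefore at most $2^{J+1}(X+\rho_0)\varrho^{-|\alpha|}$. Truncation at total degree $n$ leaves an error of at most

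$$(X+\rho_0)\,\varrho^{-n/2}\Big(\frac{2}{1-\varrho^{-1/2}}\Big)^{J+1}.$$

This is below $\varepsilon/2$ for some $n=O(\ell)$. The number of monomials is at most $\binom{n+J+1}{J+1}\le(C\log\ell)^{J+1}$. ∎

## V. Discussion and Conclusions

The number of terms in a polynomial delay model is governed by the dimension $d$ of the state manifold. The guarantee $\exp(-cN^{1/m})$ of the full dictionary improves to $\exp(-cN^{1/d})$, and this exponent is optimal under the conditions of Theorem 3. Redundant delays affect only the constants. The set of possible structures is enormous, as Ref. [3] stresses, but almost every structure of the right size is good. Once the order of the model is right, term selection can save at most a constant factor.

The results are asymptotic in $\varepsilon$. The constant from Lemma 1 grows rapidly with $m$, and no claim is made that random terms outperform the LASSO at the model sizes used in Ref. [3]. The samples are assumed to be noise-free, and the coefficients may be as large as a power of $1/\varepsilon$. The bounds concern one-step forecasts and do not establish stability of the iterated model. No numerical experiments are reported.

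Two questions remain open here: whether the logarithm in Corollary 1 can be removed, and whether the list can be constructed explicitly.

## Appendix A: Proof of Lemma 2

For $\nu\in\mathcal A_s$ consider the Bernstein weight

$$B_\nu(z)=\prod_{j=1}^m\binom{s}{\nu_j}z_j^{\nu_j}(1-z_j)^{s-\nu_j}.$$

On $[0,1]^m$ these weights are nonnegative and sum to 1. Moreover $\sum_\nu\|B_\nu\|=3^{ms}$.

Let $\xi_\nu$ be a point of $X$ nearest to $\nu/s$ in the maximum norm. Let $T_\nu\in\mathcal P_q$ be the Taylor polynomial of $f$ at $\xi_\nu$, and put $P=\sum_\nu B_\nu T_\nu$. Cauchy's estimate gives $\|T_\nu\|\le(4/\rho)^{mq}$. Thus $P\in\mathcal P_{s+q}$ and $\|P\|\le3^{ms}(4/\rho)^{mq}$.

Fix $z\in X$. If $|\nu/s-z|_\infty\le\rho/4$, then $|\xi_\nu-z|_\infty\le\rho/2$, and so $|f(z)-T_\nu(z)|\le m2^{m-1-q}$. By Hoeffding's inequality, the other indices have total weight at most $2me^{-s\rho^2/8}$. Hence

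$$|f(z)-P(z)|\le m2^{m-1-q}+2me^{-s\rho^2/8}\big(1+(4/\rho)^{mq}\big).$$

Take $q$ to be a large multiple of $k$, and then $s$ to be a large multiple of $q$. ∎

## Appendix B: Proof of Eq. (8)

Inequality (8) is the Bernstein-Walsh inequality. It holds for every compact set that is not pluripolar, that is, not contained in the $-\infty$ set of a plurisubharmonic function $v\not\equiv-\infty$ on $\mathbb C^d$ (Ref. [26], Chap. 5). It remains to check this for a compact set $E\subset\mathbb R^d$ of Hausdorff dimension greater than $d-1$.

Suppose that $v=-\infty$ on $E$. By the slicing theorem (Ref. [27], Chap. 10), there is a direction such that a family of lines in that direction, of positive $(d-1)$-dimensional measure, meets $E$ in sets of positive dimension. For $d=1$ this is the hypothesis itself.

A set of positive dimension is not polar in a complex line, so $v\equiv-\infty$ on each of these lines. Thus $v=-\infty$ on a subset of $\mathbb R^d$ of positive Lebesgue measure. Fubini's theorem and the same one-variable fact, applied to each coordinate in turn, give $v\equiv-\infty$. ∎
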